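# A product formula for the distribution of first exit times in the narrow escape problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the narrow escape problem a particle diffuses in a reflecting container until it exits through, or reacts on, a small window in the wall. In three dimensions the full distribution of this first-reaction time has so far been described by approximations without error control. We prove that its density factorises: it equals its long-time exponential asymptote multiplied by the normalised propagator of the container *without* a window. For a window of size ε at distance *d* from the starting point, the relative error at time *t* is at most of order ε/√*t* + ε*d*/*t*, and it decays exponentially at long times. The bound holds in every smooth bounded domain. It is uniform in the shape of the window, in its reactivity (from arbitrarily weak to perfect) and in the starting point, which may be arbitrarily close to the window. One expression thus covers the Gaussian onset, the hump, the plateau and the exponential tail. The window enters, to leading order, only through mean reaction times. For a sphere with a reactive cap the formula is explicit, and it removes the finite error that the self-consistent approximation retains in the narrow escape limit.

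## 1. Introduction

A molecule confined to a cell, a vesicle or a pore often has to find a small region of the confining wall, such as a channel through which it can leave or a receptor to which it can bind. This is the narrow escape problem (NEP) [1]. If the escape window (EW) carries an energetic or entropic barrier, many encounters with it are fruitless. The quantity of interest is then the time of the first successful encounter, the first-reaction time (FRT).

The *mean* FRT is well understood. Its expansions for perfect windows were derived in [2, 3] and established rigorously in [4, 5], and imperfect windows were treated in [6]. Matched asymptotics now gives three terms for windows of any shape and reactivity, both on a sphere [7] and on a general surface [8]. Recent rigorous work treats a particle started from the quasi-stationary distribution, whose exit time is exactly exponential [9], and the mean exit time and exit location for a fixed starting point in two dimensions [10].

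Less is known about the probability density function (PDF) of the FRT. Grebenkov, Metzler and Oshanin [11] obtained an approximate PDF for a ball with a partially reactive cap, using the self-consistent, or constant-flux, approximation of [12]. They identified a hump, a plateau and an exponential tail. Their formula has no error bound, and its error does not vanish with the size of the window. For a perfect window its decay rate is too small by the factor $3\pi^2/32\approx0.925$, a discrepancy that they noted. An exact Laplace-domain representation by infinite matrices exists [13], but it has to be evaluated numerically.

Several related results anticipate parts of our answer. An exponential tail weighted by the ratio of the local to the volume-averaged mean time was derived by Bénichou *et al* [14]. For a small interior target, Isaacson and Newby [15] formally added a point-sink correction to the slowest mode. A product of a short-time and a long-time factor was proposed for recurrent search processes by Baravi, Kessler and Barkai [16]. The closest rigorous result is due to Uchiyama [17]. In *free* space of dimension at least three, the hitting-time density of a fixed bounded set is asymptotically the product of a capacity, the heat kernel and an escape probability, as $t\to\infty$ with $|x|/t\to0$.

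Here we prove a product formula for the NEP in an arbitrary smooth three-dimensional container. It comes with a bound on the *relative* error of the PDF that is uniform in the window, its reactivity and the starting point. To our knowledge no such bound was available, even for a perfect cap on a sphere. Section 2 sets up the problem, section 3 states the results, and section 4 discusses their consequences and limitations. The proofs are in the appendices.

## 2. The Narrow Escape Problem

Let $\Omega\subset\mathbb R^3$ be a bounded connected domain of volume $V$ with a $C^\infty$ boundary. We choose units in which the diffusion coefficient is one and the size of $\Omega$ is of order one. The survival probability $S(x,t)$ of a particle released at $x$ obeys

$$
\partial_tS=\Delta S\ \text{ in }\Omega,\qquad \partial_nS+\kappa S=0\ \text{ on }\partial\Omega,\qquad S(x,0)=1, \tag{1}
$$

where $n$ is the outward normal. The PDF of the FRT is $H=-\partial_tS$.

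The reactivity is any measurable function $\kappa:\partial\Omega\to[0,\infty]$ that is positive on a set of positive area and vanishes outside a ball $B_\varepsilon(x_0)$, with $x_0\in\partial\Omega$. The value $\kappa=\infty$ describes a perfect EW. Precisely, (1) is the heat flow of the quadratic form $\int_\Omega|\nabla v|^2+\int_{\partial\Omega}\kappa v^2$ on $H^1(\Omega)$, with $\infty\cdot0=0$. The EW may thus be irregular, disconnected or heterogeneous. We write $d=|x-x_0|$.

Let $\lambda_0<\lambda_1\le\dots$ be the eigenvalues of this problem, $u_m$ its orthonormal eigenfunctions, and $a_m=\int_\Omega u_m$. Then

$$
S(x,t)=\sum_{m\ge0}a_mu_m(x)e^{-\lambda_mt},\qquad U(x)\equiv a_0u_0(x), \tag{2}
$$

so that $H\sim\lambda_0Ue^{-\lambda_0t}$ as $t\to\infty$. We denote the mean FRT by $T(x)=\int_0^\infty S\,dt$ and its volume average by $\overline T$.

Finally, $K(t,x,y)$ is the propagator (heat kernel) of $\Omega$ with a *fully reflecting* boundary. It does not depend on the window, and $VK\to1$ as $t\to\infty$.

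## 3. Results

Our main result compares the PDF with the product

$$
\boxed{\,H_*(x,t)=\lambda_0\,U(x)\,e^{-\lambda_0t}\times VK(t,x,x_0).\,} \tag{3}
$$

**Theorem.** *There are positive constants $\varepsilon_0,\eta_0,\gamma,c$, depending only on $\Omega$, with the following property. For every $x_0\in\partial\Omega$, every $\varepsilon\le\varepsilon_0$, every reactivity as above, and all $x\in\Omega$ and $t>0$ such that*

$$
\eta\equiv\frac{\varepsilon}{\sqrt t}+\frac{\varepsilon d}{t}\le\eta_0, \tag{4}
$$

*one has*

$$
\left|\frac{H(x,t)}{H_*(x,t)}-1\right|\le c\,\eta\,e^{-\gamma t}. \tag{5}
$$

The formula is therefore asymptotically exact whenever $t\gg\varepsilon(\varepsilon+d)$. Since (5) bounds a relative error, it stays informative where the PDF is tiny. This includes the left tail $\varepsilon d\ll t\ll d^2$, the whole right tail, and starting points next to a perfect EW, where $U(x)$ tends to zero. For $t\ge1$ the relative error is $O(\varepsilon e^{-\gamma t})$.

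The earlier times, which (4) excludes, are very unlikely unless the particle starts within a few window sizes of the EW. If $t_*$ is the time at which $\eta=\eta_0$, then

$$
1-S(x,t_*)\le c\,e^{-d/(c\varepsilon)}. \tag{6}
$$

The spectral quantities in (3) can be replaced by mean times.

**Corollary.** *Under the same assumptions,*

$$
H(x,t)=\frac{T(x)}{\overline T^{\,2}}\,e^{-t/\overline T}\;VK(t,x,x_0)\;\exp\!\Big[O\big(\eta e^{-\gamma t}+\varepsilon^2(1+t/\overline T)\big)\Big], \tag{7}
$$

*with a constant that depends only on $\Omega$.*

Any approximation of the mean FRT, such as those of [2–8], therefore yields an approximation of the full PDF.

We now specialise to the setting of [11]: the unit ball with a cap of polar angle $\varepsilon$ and constant reactivity $\kappa\in(0,\infty]$, centred at the North pole $x_0$. For a starting point $x=(r,\theta)$, separation of variables gives

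$$
VK(t,x,x_0)=1+\frac23\sum_{n\ge0}\sum_k\frac{(2n+1)\,\alpha_{nk}^2}{\alpha_{nk}^2-n(n+1)}\,\frac{j_n(\alpha_{nk}r)}{j_n(\alpha_{nk})}\,P_n(\cos\theta)\,e^{-\alpha_{nk}^2t}. \tag{8}
$$

Here $P_n$ are the Legendre polynomials, $j_n$ the spherical Bessel functions, and $\alpha_{nk}$ the strictly positive zeros of $j_n'$. Unlike the roots needed in [11], these numbers depend on neither $\varepsilon$ nor $\kappa$.

The averaged mean time is, uniformly in $\kappa$,

$$
\overline T=\left[\frac{4\pi}{3}\,\frac{I(\kappa\varepsilon)}{\varepsilon}+\frac13\ln\frac1\varepsilon\right]\big(1+O(\varepsilon)\big), \tag{9}
$$

$$
I(\mu)=\inf_\nu\left\{\frac1\mu\int\nu^2\,d\xi+\iint\frac{\nu(\xi)\nu(\xi')}{2\pi|\xi-\xi'|}\,d\xi\,d\xi'\right\}, \tag{10}
$$

where $\nu$ runs over probability densities on the unit disc. The quantity $1/(2\pi I)$ is the reactive capacitance of the disc [7], and $I(\infty)=1/4$. The expansion (9) is known [2, 7]; appendix D proves the uniform remainder that we need.

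For $d\ge2\varepsilon$ one also has

$$
\frac{T(x)}{\overline T}=1-\frac{V}{\overline T}\,\mathcal G(x,x_0)+O\!\left(\frac{\varepsilon^2}{d^2}\right), \tag{11}
$$

where, for $|y|=1$, the Neumann Green's function of the ball is [3]

$$
\mathcal G(x,y)=\frac1{2\pi|x-y|}+\frac1{4\pi}\ln\frac{2}{1-x\cdot y+|x-y|}+\frac{|x|^2}{8\pi}-\frac{23}{40\pi}. \tag{12}
$$

For $d\gg\varepsilon$, inserting (8), (9) and (11) into (7) gives an explicit PDF. The error in its logarithm is $O(\eta+\varepsilon^2/d^2+\varepsilon(1+t/\overline T))$.

## 4. Discussion

i) *The role of the barrier.* The second factor of (3) knows only the position of the window. Its size, shape and reactivity fix the amplitude $\lambda_0U(x)$ and the final cut-off $1/\lambda_0$, and nothing else. The plateau of [11] is the range $1\ll t\ll1/\lambda_0$, in which $VK$ has relaxed to one and the exponential has not yet decayed. Its height is $T(x)/\overline T^{\,2}$.

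ii) *The hump.* For fixed $x$ and $t$, the ratio $H/\lambda_0$ tends to $VK(t,x,x_0)$ as $\varepsilon\to0$. A hump therefore rises above the plateau when the reflecting propagator overshoots its equilibrium value, a criterion that does not involve $\kappa$. In the ball, the slowest term of the sum in (8) has $n=1$ and is a positive multiple of $\cos\theta$ for $r>0$. Every starting point in the open northern half-ball thus produces an overshoot once the window is small enough.

When $\varepsilon\ll d\ll1$ and $t$ is of order $d^2$, the propagator is close to its half-space form $2(4\pi t)^{-3/2}e^{-d^2/(4t)}$. The hump then peaks at $t\simeq d^2/6$ for *every* reactivity. For partially reactive windows, [11] gave only an upper estimate of this time.

iii) *The self-consistent approximation.* The averaged mean time of [11] equals the exact variational functional (D.1) evaluated at a uniform flux. It is therefore an upper bound on $\overline T$. In the narrow escape limit it amounts to replacing $I(\mu)$ by

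$$
I_{\rm unif}(\mu)=\frac1{\pi\mu}+\frac8{3\pi^2}.
$$

The uniform density is never the minimiser in (10), since its Coulomb potential is not constant on the disc. The ratio $I_{\rm unif}/I$ thus exceeds one for every $\mu=\kappa\varepsilon>0$. It tends to one as $\mu\to0$, which explains the good accuracy found in [11] for weak reactivity, and it equals $32/(3\pi^2)$ for a perfect window. In that case the relative error of the self-consistent PDF does not vanish as $\varepsilon\to0$, and it grows exponentially with $t/\overline T$. By (5), the error of (3) vanishes in both limits.

iv) *Limitations.* The theorem concerns small windows, and we have not computed its constants. It does not give the PDF for $t\lesssim\varepsilon(\varepsilon+d)$. Some such restriction is to be expected for a formula that ignores the geometry of the window, because the exponent $|x-y|^2/(4t)$ can then vary by an amount of order one across the EW.

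For $d\lesssim\varepsilon$, as in the example $r=0.9$, $\theta=0$, $\varepsilon=0.1$ of [11], the excluded range contains the top of the hump. We then obtain the total weight of these early events, but not their distribution in time. Indeed, integrating (5) gives $S=Ue^{-\lambda_0t}(1+O(\eta))$, so that this weight is asymptotically $1-U(x)$.

## 5. Conclusion

In a smooth three-dimensional container, the PDF of the FRT to a narrow window is the product of its exponential asymptote and the normalised reflecting propagator. The relative error is controlled uniformly in the window, its reactivity and the starting point. The mean FRT alone does not describe the wide spread of reaction times emphasised in [11], but the missing information lies in a function that is the same for all windows at a given position. Natural next steps are several well-separated windows and a matching of (3) to the half-space problem that governs the earliest times.

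## Appendix A. Estimates in Laplace domain

### A.1. Conventions

Constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$, and those denoted by $c$, depend only on $\Omega$. So does the rate $\gamma>0$, which we lower finitely many times, in particular to absorb positive powers of $t$. We take $\varepsilon$ as small as needed. The norms $\|\cdot\|_2$ and $\|\cdot\|_1$ are those of $L^2(\Omega)$ and $L^1(\partial\Omega)$. Any two points of $\overline\Omega$ are joined in $\overline\Omega$ by a path whose length is comparable to their distance.

A hat denotes what remains when the slowest mode is removed:

$$
\hat S=S-Ue^{-\lambda_0t},\qquad \hat H=-\partial_t\hat S,\qquad \hat K=K-1/V .
$$

It suffices to prove the estimates for smooth $\kappa$, because no constant depends on $\kappa$. A bounded measurable $\kappa$ is an $L^2(\partial\Omega)$ limit of smooth nonnegative functions supported in $B_{2\varepsilon}(x_0)$. The forms then converge in norm, by the trace embedding $H^1(\Omega)\to L^4(\partial\Omega)$. A general $\kappa$ is the increasing limit of $\min(\kappa,N)$, and monotone convergence of forms [18] gives a decreasing, strongly convergent sequence of compact resolvents. In both cases the resolvents converge in norm. Hence $\lambda_0$ converges, and $U$, $T$, $S(\cdot,t)$ and $H(\cdot,t)$ converge in $L^2$ and, by interior regularity, pointwise in $\Omega$. From now on $\kappa$ is smooth, except in the discussion of the cap in appendix D.

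We use the standard Gaussian bounds for the reflecting propagator [19, 20]. With $\ell=|x-y|$ and $0<t\le1$,

$$
c^{-1}t^{-3/2}e^{-c\ell^2/t}\le K(t,x,y)\le c\,t^{-3/2}e^{-\ell^2/(ct)}, \tag{A.1}
$$

and $K\asymp1$ for $t\ge1$. In appendix E we prove that, for $t\le1$,

$$
\partial_t\ln K\ge-\frac ct,\qquad |\nabla_y\ln K|^2+|\partial_t\ln K|\lesssim\frac1t+\frac{\ell^2}{t^2}. \tag{A.2}
$$

These bounds for $t\le1$, together with the semigroup property and the Neumann spectral gap for $t\ge1$, give for all $t>0$

$$
|\hat K|\lesssim t^{-3/2}e^{-\gamma t},\qquad|\nabla K|\lesssim t^{-2}e^{-\gamma t},\qquad|\partial_tK|\lesssim t^{-5/2}e^{-\gamma t}. \tag{A.3}
$$

The propagator with reactivity $\kappa$ satisfies $0\le K^\kappa\le K$. By the min–max principle, $\lambda_1$ is at least the first nonzero Neumann eigenvalue, so $\lambda_1\gtrsim1$.

### A.2. The capacity

For $p\ge1$ let $h_p$ and $G_p$ be the Laplace transforms of $H$ and $K$. Then $0\le h_p\le1$ and

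$$
(p-\Delta)h_p=0,\qquad\partial_nh_p=\sigma_p\equiv\kappa(1-h_p)\ge0,\qquad h_p=G_p\sigma_p .
$$

Define the capacity $C(p)=\int_{\partial\Omega}\sigma_p=p\int_\Omega h_p$. By (2) and Dirichlet's principle,

$$
C(p)=\sum_{m\ge0}a_m^2\frac{p\lambda_m}{p+\lambda_m}=\min_v\left\{\int_\Omega(|\nabla v|^2+pv^2)+\int_{\partial\Omega}\kappa(1-v)^2\right\}. \tag{A.4}
$$

We abbreviate $C=C(1)$, $h=h_1$ and $G=G_1$. A test function equal to one on $B_\varepsilon(x_0)$ and supported in $B_{2\varepsilon}(x_0)$ shows that $C\lesssim\varepsilon$.

The obvious identity $\int\sigma_1(1-h_p)=\int\sigma_p(1-h_1)$ can be written as

$$
C(p)-C=\iint(G_1-G_p)(y,y')\,\sigma_1(y)\,\sigma_p(y')\,dy\,dy'.
$$

By (A.1), $0\le G_1-G_p=\int_0^\infty(e^{-t}-e^{-pt})K\,dt\lesssim\sqrt p$. Hence $C(p)-C\le c\,C\,C(p)\sqrt p$. Set $t_\varepsilon=M\varepsilon^2$, with $M=M(\Omega)$ so large that $cC/\sqrt{t_\varepsilon}\le1/2$. Then

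$$
C(p)\le2C,\qquad C(p)-C\lesssim C^2\sqrt p\qquad(1\le p\le1/t_\varepsilon). \tag{A.5}
$$

On the other hand, (A.4) gives

$$
C(p)-C=\sum_{m\ge0}a_m^2\frac{(p-1)\lambda_m^2}{(p+\lambda_m)(1+\lambda_m)}.
$$

All terms are nonnegative and $\lambda_1\gtrsim1$. Therefore

$$
\sum_{m\ge1}a_m^2\frac{p\lambda_m}{p+\lambda_m}\lesssim C^2\sqrt p\qquad(2\le p\le1/t_\varepsilon). \tag{A.6}
$$

Taking $p=2$ yields $V-a_0^2=\sum_{m\ge1}a_m^2\lesssim C^2$. Formula (A.4) at $p=1$ then reads $C=a_0^2\lambda_0/(1+\lambda_0)+O(C^2)$. Consequently,

$$
\lambda_0\asymp C\lesssim\varepsilon,\qquad\|1-U\|_2\lesssim\lambda_0,\qquad J\equiv\int_{\partial\Omega}\kappa U=\lambda_0a_0^2=V\lambda_0\big(1+O(\lambda_0^2)\big). \tag{A.7}
$$

### A.3. The slowest mode

Let $\mathcal R$ be the inverse of $1-\Delta$ with the boundary condition in (1). Its kernel is bounded by $G(x,y)\lesssim1/|x-y|$, so $\sup|\mathcal Rf|\lesssim\|f\|_2$. We have $U=(1+\lambda_0)\mathcal RU$ and $1-h=\mathcal R1$. Also, $h=G\sigma_1\lesssim C/d$ for $d\ge2\varepsilon$. With (A.7) it follows that

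$$
|U-(1-h)|\lesssim\lambda_0,\qquad h(x)\lesssim\frac{\varepsilon}{\varepsilon+d}. \tag{A.8}
$$

In particular $U\lesssim1$, and there is a radius $\rho=M'\varepsilon$, with $M'=M'(\Omega)\ge2$, such that $U\ge1/2$ wherever $d\ge\rho$.

## Appendix B. Estimates in time domain

### B.1. The transient flux

For $k=2,4$ and $t\ge t_\varepsilon$ we claim that

$$
m_k(t)\equiv\sum_{m\ge1}a_m^2\lambda_m^ke^{-\lambda_mt}\lesssim\lambda_0^2\,t^{1/2-k}e^{-\gamma t}. \tag{B.1}
$$

For $t\le1/2$ this follows from (A.6) with $p=1/t$, because $\lambda^ke^{-\lambda t}\lesssim t^{1-k}p\lambda/(p+\lambda)$. For larger $t$ use $m_k(t)\le m_k(1/2)e^{-\lambda_1(t-1/2)}$.

The flux through the EW is

$$
\kappa S(\cdot,s)=\kappa Ue^{-\lambda_0s}+q(s),\qquad q(s)\equiv\kappa\hat S(\cdot,s).
$$

We need bounds on its transient part $q$. They are analogues of Spitzer's expansion of the heat flow into a body [21].

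Since $H(x,s)=\int_{\partial\Omega}\kappa(y)K^\kappa(s,x,y)\,dy$, every $f\in L^2(\Omega)$ satisfies

$$
\int_{\partial\Omega}\kappa(y)\left|\int_\Omega K^\kappa(s/2,x,y)f(x)\,dx\right|dy\le\|f\|_2\,\|H(\cdot,s/2)\|_2 .
$$

Take $f=(\partial_s^k\hat S)(\cdot,s/2)$ with $k=1,2$. The left-hand side is then $\|\partial_s^kq(s)\|_1$. On the right, $\|f\|_2^2=m_{2k}(s)$ and $\|H(\cdot,s/2)\|_2^2\le V\lambda_0^2+m_2(s)$. Thus

$$
\|\partial_s^kq(s)\|_1\lesssim\lambda_0^2\,s^{-1/2-k}e^{-\gamma s}\qquad(s\ge t_\varepsilon,\ k=0,1,2), \tag{B.2}
$$

where the case $k=0$ follows by integrating the case $k=1$ from $s$ to infinity.

For earlier times, note that $\int_{\partial\Omega}\kappa S$ has Laplace transform $C(p)/p$. By (A.5) and (A.7),

$$
\int_0^{t_\varepsilon}\|q\|_1\,ds\le e\,t_\varepsilon C(1/t_\varepsilon)+t_\varepsilon J\lesssim\lambda_0\varepsilon^2 .
$$

Combined with (B.2), this gives

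$$
\int_0^s\|q(s')\|_1\,ds'\lesssim\lambda_0\varepsilon\sqrt s\qquad(s\ge t_\varepsilon). \tag{B.3}
$$

Finally, the semigroup property and the Cauchy–Schwarz inequality give

$$
|\partial_t\hat H(x,t)|\le\big[K(t,x,x)\,m_4(t)\big]^{1/2}\lesssim\lambda_0t^{-5/2}e^{-\gamma t}\qquad(t\ge t_\varepsilon). \tag{B.4}
$$

### B.2. Comparison near the window

The next lemma turns additive errors into relative ones where $U$ is small.

**Lemma.** *Let $\Omega_\rho=\Omega\cap B_\rho(x_0)$. Suppose that $w$ is smooth, satisfies $\partial_nw+\kappa w=0$ on $\partial\Omega$, and obeys $|w|\le a$ and $|\Delta w|\le b$ in $\Omega_\rho$. Then $|w|\le2(a+b\rho^2)U$ in $\Omega_\rho$.*

*Proof.* Let $z$ be the distance to $\partial\Omega$. For small $\rho$ it is smooth in $\Omega_\rho$, and $\Delta z^2=2+2z\Delta z\ge1$. Both $z^2$ and its normal derivative vanish on $\partial\Omega$, so $z^2$ satisfies the boundary condition for every $\kappa$. Put

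$$
\psi=2(a+b\rho^2)U-bz^2\pm w .
$$

Then $\Delta\psi\le0$ in $\Omega_\rho$, and $\partial_n\psi+\kappa\psi=0$ on $\partial\Omega\cap B_\rho(x_0)$. On the rest of $\partial\Omega_\rho$ we have $U\ge1/2$ and $z\le\rho$, so $\psi\ge0$ there. The maximum principle gives $\psi\ge0$ throughout. ∎

## Appendix C. Asymptotic behaviour

We now prove the theorem. Choose $\eta_0\le1/2$ with $\eta_0^2\le1/(2M)$, so that (4) implies $t\ge2t_\varepsilon$. Let $\mathcal P_tf$ and $\mathcal Q_t\sigma$ denote the integrals of $K(t,x,\cdot)$ against a volume density $f$ and a surface density $\sigma$, and write $\dot{\mathcal Q}_t=\partial_t\mathcal Q_t$.

### C.1. Intermediate and long-time behaviour

Set

$$
\mathcal E=\lambda_0\,\varepsilon\,t^{-2}e^{-\gamma t}.
$$

We show in three steps that $|H-H_*|\lesssim\mathcal EU$ for all $x$ and all $t\ge2t_\varepsilon$.

*Step 1: removing the local depletion.* Fix $t$ and define

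$$
B=G[\kappa\hat H(t)],\qquad A=\hat H(t)+B .
$$

We claim that, uniformly in $\overline\Omega$,

$$
A(x)=J\hat K(t,x,x_0)+O(\mathcal E). \tag{C.1}
$$

Duhamel's formula on $[t/2,t]$ reads

$$
\hat H(t)=\mathcal P_{t/2}\hat H(t/2)-\int_0^{t/2}\mathcal Q_u[\kappa\hat H(t-u)]\,du. \tag{C.2}
$$

The last integral equals $B+O(\mathcal E)$. To see this, note that $\kappa\hat H=-\partial_tq$. By (B.2), replacing $\hat H(t-u)$ with $\hat H(t)$ changes the integral by at most a constant times

$$
\lambda_0^2\,t^{-5/2}e^{-\gamma t}\int_0^{t/2}u\,(1+u^{-3/2})\,du\lesssim\mathcal E .
$$

By (A.1), the kernel $\int_0^{t/2}K\,du$ differs from $G$ by $O(t^{-1/2}+t)$. Multiplied by $\|\partial_tq(t)\|_1$, this is again $O(\mathcal E)$.

For the first term of (C.2), Duhamel's formula for $\hat S$ gives

$$
\mathcal P_{t/2}\hat S(s)=1-\mathcal P_{t/2+s}U-\int_0^s\mathcal Q_{t/2+s-s'}\,q(s')\,ds'.
$$

We differentiate at $s=t/2$ and use Green's identity, $\partial_t\mathcal P_tU=\mathcal Q_t[\kappa U]-\lambda_0\mathcal P_tU$. This yields

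$$
\mathcal P_{t/2}\hat H(t/2)=\mathcal Q_t[\kappa U]-\lambda_0\mathcal P_tU+\mathcal Q_{t/2}\,q(t/2)+\int_0^{t/2}\dot{\mathcal Q}_{t-s}\,q(s)\,ds .
$$

The last two terms are $O(\mathcal E)$ by (A.3), (B.2) and (B.3). Since $J=\lambda_0\int_\Omega U$ and $\int_\Omega\hat K\,dy=0$, the first two terms add up to

$$
\int_{\partial\Omega}\hat K(t,x,y)\,\kappa U\,dy+\lambda_0\int_\Omega\hat K(t,x,y)\,(1-U)\,dy .
$$

By (A.3) and (A.7), the surface integral is $J\hat K(t,x,x_0)+O(\mathcal E)$ and the remaining term is $O(\mathcal E)$. This proves (C.1).

*Step 2: an additive estimate.* The function $B$ solves

$$
(1-\Delta)B=0,\qquad\partial_nB+\kappa B=\kappa A,
$$

and $h$ solves the same problem with $A$ replaced by $1$. On the support of $\kappa$, (C.1) and (A.3) give $A=J\hat K(t,x_0,x_0)+O(\mathcal E)$. By the maximum principle,

$$
B=J\hat K(t,x_0,x_0)\,h+O(\mathcal E).
$$

Moreover, by (A.3) and (A.8),

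$$
J\,h(x)\,|\hat K(t,x,x_0)-\hat K(t,x_0,x_0)|\lesssim\lambda_0\frac{\varepsilon}{\varepsilon+d}\,d\,t^{-2}e^{-\gamma t}\le\mathcal E .
$$

Hence $\hat H=A-B=J(1-h)\hat K(t,x,x_0)+O(\mathcal E)$. By (A.7) and (A.8) we may replace $1-h$ with $U$, and $J$ with $V\lambda_0e^{-\lambda_0t}$, at a further cost $O(\mathcal E)$. Thus

$$
H-H_*=\hat H-V\lambda_0e^{-\lambda_0t}\,U\,\hat K(t,x,x_0)=O(\mathcal E). \tag{C.3}
$$

*Step 3: a relative estimate.* For $d\ge\rho$ we have $U\ge1/2$, so (C.3) is already $O(\mathcal EU)$. For $d<\rho$ consider

$$
w=\hat H(t)-V\lambda_0e^{-\lambda_0t}\hat K(t,x_0,x_0)\,U .
$$

By (A.3), $w$ differs from $H-H_*$ by $O(\mathcal EU)$ in $\Omega_\rho$, so $|w|\lesssim\mathcal E$ there. It satisfies the boundary condition in (1). By (B.4), (A.3) and $\varepsilon\lesssim\sqrt t$,

$$
\rho^2|\Delta w|\lesssim\varepsilon^2\lambda_0t^{-5/2}e^{-\gamma t}\lesssim\mathcal E .
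$$

The lemma gives $|w|\lesssim\mathcal EU$. Hence $|H-H_*|\lesssim\mathcal EU$ everywhere.

If $t\ge\min(d^2,1)$, then $K(t,x,x_0)\gtrsim t^{-3/2}$ by (A.1). Dividing by $H_*$ gives

$$
|H/H_*-1|\lesssim\varepsilon\,t^{-1/2}e^{-(\gamma-\lambda_0)t}.
$$

Since $\lambda_0\le\gamma/2$ for small $\varepsilon$, this proves (5) for such times.

### C.2. Short-time behaviour

Now let $t\le\min(d^2,1)$. Then $\eta\ge\varepsilon$ and $\eta\ge\varepsilon/d$, so $d\ge2\varepsilon$. For $y$ in the support of $\kappa$ put $k_y(u)=K(u,x,y)$, and note that $\ell=|x-y|\ge d/2\ge\sqrt t/2$. Integrating the gradient bound in (A.2) along a path from $x_0$ to $y$ gives

$$
k_y(t)=K(t,x,x_0)\big(1+O(\eta)\big). \tag{C.4}
$$

We also need

$$
\int_0^tk_y(u)\frac{du}{u}\lesssim k_y(t),\qquad\int_0^t|k_y'(u)|\,du\lesssim k_y(t). \tag{C.5}
$$

Let $c$ be the constant of (A.1). For $t/(2c^2)\le u\le t$, the first bound in (A.2) gives $k_y(u)\lesssim k_y(t)$. For smaller $u$, (A.1) gives

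$$
\frac{k_y(u)}{k_y(t)}\lesssim(t/u)^{3/2}e^{-\ell^2/(2cu)}\le(t/u)^{3/2}e^{-t/(8cu)}.
$$

This proves the first estimate in (C.5). The second follows because $k_y(0)=0$ and the negative part of $k_y'$ is $O(k_y/u)$ by (A.2).

Differentiating Duhamel's formula $1-S(t)=\int_0^t\mathcal Q_{t-s}[\kappa S(s)]\,ds$ gives the exact identity

$$
H(x,t)=\int_{\partial\Omega}dy\int_0^t\big[\kappa U(y)e^{-\lambda_0s}+q(s,y)\big]\,k_y'(t-s)\,ds. \tag{C.6}
$$

For the first term, integration by parts and (C.5) yield

$$
\int_0^te^{-\lambda_0s}k_y'(t-s)\,ds=k_y(t)-\lambda_0\int_0^te^{-\lambda_0s}k_y(t-s)\,ds=k_y(t)\big(1+O(\varepsilon)\big).
$$

By (C.4), this term contributes $JK(t,x,x_0)(1+O(\eta))$.

We split the second term at $s_0=t^2/(2d^2)$. By (4) and $t\le d^2$, we have $t_\varepsilon\le s_0\le t/2$. For $s\le s_0$, (A.2) gives $|k_y'(t-s)|\lesssim k_y(t)/s_0$. By (B.3), this range contributes at most a constant times

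$$
\lambda_0\,\varepsilon\,s_0^{-1/2}K(t,x,x_0).
$$

For $s\ge s_0$ we use $|q(s,y)|\le\int_{s_0}^\infty|\partial_{s'}q(s',y)|\,ds'$ together with (C.5) and (B.2). This range contributes at most a constant times

$$
K(t,x,x_0)\int_{s_0}^\infty\|\partial_sq\|_1\,ds\lesssim\lambda_0^2\,s_0^{-1/2}K(t,x,x_0).
$$

Since $\lambda_0\lesssim\varepsilon$ and $\varepsilon s_0^{-1/2}\le\sqrt2\,\eta$, we obtain $H=JK(t,x,x_0)(1+O(\eta))$.

Finally, by (A.7) and (A.8), each of $J/(V\lambda_0)$, $U(x)$ and $e^{-\lambda_0t}$ equals $1+O(\eta)$. Also $e^{-\gamma t}\asymp1$ here. This completes the proof of the theorem. ∎

### C.3. The excluded times

To prove (6) we may assume $d\ge2\varepsilon$, so that $t_*\lesssim\varepsilon d$. By (A.1), $G_p(x,y)\lesssim\ell^{-1}e^{-\ell\sqrt p/c}$ for $p\ge1$. Take $p=\delta^2/\varepsilon^2$ with a fixed $\delta\le M^{-1/2}$. Markov's inequality, $h_p=G_p\sigma_p$ and (A.5) give

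$$
1-S(x,t_*)\le e^{pt_*}h_p(x)\lesssim\exp\!\big[(c\delta^2-\delta/c)\,d/\varepsilon\big].
$$

A sufficiently small $\delta$ yields (6).

## Appendix D. Mean times and the spherical domain

By (2) and (A.7),

$$
\lambda_0\overline T=\frac1V\Big(a_0^2+\lambda_0\sum_{m\ge1}\frac{a_m^2}{\lambda_m}\Big)=1+O(\varepsilon^2).
$$

The function $\hat T=T-U/\lambda_0$ satisfies the boundary condition in (1), $-\Delta\hat T=1-U$, and $\|\hat T\|_2\lesssim\lambda_0$. Thus $\hat T=\mathcal R[1-U+\hat T]$ is uniformly $O(\lambda_0)$. The lemma of appendix B, together with $U\ge1/2$ outside $\Omega_\rho$, gives $|\hat T|\lesssim\varepsilon U$. Hence $\lambda_0T=U(1+O(\varepsilon^2))$. Substituting both relations into (3), and lowering $\eta_0$ so that $c\eta_0\le1/2$ in (5), proves the corollary.

Next consider the unit ball with a cap of finite constant reactivity. The kernel $\mathcal G=\int_0^\infty\hat K\,dt$ is positive semidefinite and is given by (12). Since $-\Delta T=1$, the function $\nu=\kappa T/V$ is a probability density on the cap, and

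$$
T=\overline T-V\mathcal G\nu .
$$

For $d\ge2\varepsilon$ we have $|\nabla_y\mathcal G|\lesssim d^{-2}$ on the cap. Together with $1/\overline T\lesssim\varepsilon$, this gives (11).

On the cap, the same relation reads $\nu/\kappa+\mathcal G\nu=\overline T/V$. This is the Euler–Lagrange equation of a convex functional, so

$$
\frac{\overline T}V=\min_\nu\left\{\frac1\kappa\int\nu^2+\iint\mathcal G(y,y')\,\nu(y)\nu(y')\right\}, \tag{D.1}
$$

the minimum being over probability densities on the cap. Expanding $\mathcal G$ in Legendre polynomials shows that a uniform $\nu$ reproduces the averaged mean time of [11].

Map the cap by the equal-area projection onto a disc of radius $2\sin(\varepsilon/2)$, and rescale it to the unit disc. Then $|y-y'|=\varepsilon|\xi-\xi'|(1+O(\varepsilon^2))$. Let $\mathcal I[\nu]$ be the functional in (10) with $\mu=\kappa\varepsilon$. By (12), the functional in (D.1) becomes

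$$
\frac{\mathcal I[\nu]}{\varepsilon}\big(1+O(\varepsilon^2)\big)+\frac1{4\pi}\ln\frac1\varepsilon+\frac1{4\pi}\iint\nu(\xi)\nu(\xi')\ln\frac1{|\xi-\xi'|}+O(1).
$$

The last two terms are $O(\mathcal I[\nu])$, because $\mathcal I\ge1/(4\pi)$ and $-\ln2\le\ln(1/|\xi-\xi'|)\le1/|\xi-\xi'|$. Minimising over $\nu$ gives (9). The constants in (9) and (11) do not depend on $\kappa$, so the case $\kappa=\infty$ follows by taking the limit.

## Appendix E. Basic properties of the reflecting propagator

It remains to prove (A.2). The first bound is the Li–Yau inequality [22], known for non-convex boundaries [20]. The second adapts Hamilton's argument [23]. We give both proofs, using a weight to handle non-convexity.

Fix $x$ and $t\le1$, and let $f(s,y)=\ln K(t/2+s,x,y)$ for $0\le s\le t/2$. Then $f_s=\Delta f+|\nabla f|^2$ and $\partial_nf=0$. For the operator $\mathcal L=\partial_s-\Delta-2\nabla f\cdot\nabla$, direct differentiation gives

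$$
\mathcal Lf=-|\nabla f|^2,\qquad\mathcal Lf_s=0,\qquad\mathcal L|\nabla f|^2=-2|\nabla^2f|^2 .
$$

On the boundary, $\partial_n|\nabla f|^2\le c_0|\nabla f|^2$, where $c_0$ depends only on the curvature of $\partial\Omega$. Choose a smooth $\phi\ge1$ that equals $e^{c_0z}$ near the boundary, $z$ being the distance to it. Put $\phi_*=\max\phi$ and $Y=\phi|\nabla f|^2$. Then $\partial_nY\le0$. The product rule, Young's inequality and $|\nabla^2f|^2\ge(\Delta f)^2/3$ give

$$
\mathcal LY\le-\tfrac13(\Delta f)^2+c_1\big(|\nabla f|^2+|\nabla f|^3\big). \tag{E.1}
$$

We use the following form of the maximum principle. If $\partial_nF\le0$, and $F$ attains its maximum over $[0,s]\times\overline\Omega$ at a point $(s,y)$ with $s>0$, then $\mathcal LF\ge0$ there. Indeed, $\nabla F=0$ and $\Delta F\le0$ at that point even if $y\in\partial\Omega$.

*Lower bound.* Take $F=s(\beta Y-f_s)$ with $\beta=1/(2\phi_*)$. At a positive maximum, $-\Delta f\ge F/s+|\nabla f|^2/2$. Then (E.1) gives

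$$
0\le\mathcal LF\le\frac Fs-\frac{\beta F^2}{3s}+s\beta\Big[c_1\big(|\nabla f|^2+|\nabla f|^3\big)-\tfrac1{12}|\nabla f|^4\Big].
$$

The bracket is bounded above by a constant, so $F\le c_2$. In particular,

$$
sf_s\ge-c_2. \tag{E.2}
$$

At $s=t/2$ this is the first bound in (A.2).

*Upper bound.* Let $g=\max f-f$, the maximum being over the whole space–time cylinder. By (A.1), $0\le g\lesssim1+\ell^2/t$, and so $sg\lesssim1$. Take

$$
F=s(f_s+Y)-bg,
$$

with a large constant $b$. Initially $F\le0$. Suppose that $F$ reaches the value $b$, and consider a point at which it first does so. Write $X=s\Delta f$ and $Z=s|\nabla f|^2$ there. The equality $F=b$ and (E.2) imply

$$
X+(1+\phi_*)Z\ge b,\qquad(s|\nabla f|)^2\le s\big(b+bg+c_2\big)\lesssim b .
$$

By (E.1), for large $b$,

$$
s\mathcal LF\le X-\tfrac13X^2-\big(b-c\sqrt b\big)Z\le X-\tfrac13X^2-Z .
$$

If $Z\ge1$, the right-hand side is negative because $X-X^2/3\le3/4$. If $Z<1$, then $X>b-1-\phi_*>3$, and it is negative again. Both cases contradict $\mathcal LF\ge0$.

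Hence $s(f_s+|\nabla f|^2)\le b(1+g)$ everywhere. At $s=t/2$, together with (E.2), this is the second bound in (A.2). ∎

## References

[1] Holcman D and Schuss Z 2014 *SIAM Rev.* **56** 213

[2] Singer A, Schuss Z, Holcman D and Eisenberg R S 2006 *J. Stat. Phys.* **122** 437

[3] Cheviakov A F, Ward M J and Straube R 2010 *Multiscale Model. Simul.* **8** 836

[4] Chen X and Friedman A 2011 *SIAM J. Math. Anal.* **43** 2542

[5] Nursultanov M, Tzou J C and Tzou L 2021 *J. Math. Pures Appl.* **150** 202

[6] Guérin T, Dolgushev M, Bénichou O and Voituriez R 2023 *Phys. Rev. E* **107** 034134

[7] Grebenkov D S and Ward M J 2025 arXiv:2509.17394

[8] Lindsay A E, Bernoff A J, Grebenkov D S, Hoskins J G and Ward M J 2026 arXiv:2608.08626

[9] Carillo L, Lelièvre T, Normand T, Stoltz G and Vaes U 2026 arXiv:2608.02212

[10] Delande L, Lelièvre T, Nectoux B and Normand T 2026 arXiv:2610.32829

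[11] Grebenkov D S, Metzler R and Oshanin G 2019 *New J. Phys.* **21** 122001 (arXiv:1911.07637)

[12] Shoup D, Lipari G and Szabo A 1981 *Biophys. J.* **36** 697

[13] Grebenkov D S 2019 *J. Chem. Phys.* **151** 104108

[14] Bénichou O, Chevalier C, Klafter J, Meyer B and Voituriez R 2010 *Nat. Chem.* **2** 472

[15] Isaacson S A and Newby J 2013 *Phys. Rev. E* **88** 012820

[16] Baravi T, Kessler D A and Barkai E 2025 arXiv:2503.15956

[17] Uchiyama K 2014 arXiv:1406.1307

[18] Simon B 1978 *J. Funct. Anal.* **28** 377

[19] Gyrya P and Saloff-Coste L 2011 *Astérisque* **336**

[20] Wang J 1997 *Pacific J. Math.* **178** 377

[21] Spitzer F 1964 *Z. Wahrscheinlichkeitstheorie verw. Geb.* **3** 110

[22] Li P and Yau S-T 1986 *Acta Math.* **156** 153

[23] Hamilton R S 1993 *Commun. Anal. Geom.* **1** 113
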